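\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,tikz}
\usepackage[margin=1.4in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\MSW}{\widetilde{W}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\tv}[1]{\lVert #1\rVert_{\mathrm{TV}}}

\title[An elementary sharp example for the max-sliced distance]{An elementary proof of sharpness for the max-sliced Wasserstein comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bobkov and G\"otze bounded the $1$-Wasserstein distance on the unit ball of $\R^d$ by a multiple of the max-sliced distance raised to the power $\frac{2}{d+2}$, and Niles-Weed and Shkrob proved that this power is the best possible for all $d\ge2$. We give a short proof of the latter theorem, with explicit constants. The two extremal measures are the laws of one explicit random vector, conditioned on the parity of $2d-1$ coin flips. Their supports are separated, and the difference of their projections is estimated using only the overlap of an interval with its translate and the convergence of $\sum \ell^{-2}$.
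\end{abstract}

\maketitle

\section{Introduction}

Optimal transport is costly in high dimension and easy on the line, so probability measures on $\R^d$ are often compared through their one-dimensional projections \cite{RPDB11,DHS19}. The $1$-Wasserstein distance between $\mu$ and $\nu$ is
\[
  W_1(\mu,\nu):=\inf_{\gamma}\int\|x-x'\|\,d\gamma(x,x'),
\]
where $\gamma$ runs over the couplings of $\mu$ and $\nu$. Writing $\theta_\#\mu$ for the image of $\mu$ under $x\mapsto\ip{\theta}{x}$, the \emph{max-sliced distance} is
\[
  \MSW_1(\mu,\nu):=\max_{\theta\in\mathbb S^{d-1}}W_1(\theta_\#\mu,\theta_\#\nu).
\]
Taking the mean over $\theta$ instead gives the \emph{sliced distance}.

How much is lost by projecting? Projections are contractions, so $\MSW_1\le W_1$. In the other direction, one asks for which $\beta>0$ there is a constant $C$ such that
\begin{equation}\label{eq:holder}
  W_1(\mu,\nu)\le C\,\MSW_1(\mu,\nu)^{\beta}\qquad\text{for all }\mu,\nu\in\cP(B_1).
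\end{equation}
For the sliced distance, the corresponding problem was studied by Bonnotte \cite{Bon13} and solved by Carlier, Figalli, M\'erigot, and Wang \cite{CFMW25}: the best exponent is $\frac1d$. Inequalities of the form \eqref{eq:holder} originate with Hahn and Quinto \cite{HQ85}. Bobkov and G\"otze \cite{BG24} reached $\beta=\frac{2}{d+2}$, used empirical measures to exclude $\beta>\frac2d$, and asked whether their exponent is optimal. Niles-Weed and Shkrob showed that it is.

\begin{thm}[{\cite[Theorem 1.1]{NWS26}}]\label{thm:main}
For each $d\ge2$ there are $C_d,\varrho_d>0$ with the following property. Whenever $0<\varrho\le\varrho_d$, some pair $\mu,\nu\in\cP(B_1)$ satisfies
\[
  W_1(\mu,\nu)\ge\varrho\qquad\text{and}\qquad \MSW_1(\mu,\nu)\le C_d\,\varrho^{1+d/2}.
\]
Consequently, \eqref{eq:holder} fails for every $\beta>\frac{2}{d+2}$.
\end{thm}

We know of two earlier proofs. The original one \cite{NWS26} starts from a thin perturbation of a flat disk, taken from \cite{CFMW25}, and superimposes many copies with different normals. The projections of one copy are estimated by a Taylor expansion of order $d+1$. These estimates are summed by means of a local entropy bound for a packing of projective space. The disks are centered at random, and an overlap estimate is needed before duality gives the lower bound on $W_1$.

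The second proof is due to Zighem \cite[Proposition 4.2(iii)]{Zig26}, as part of a determination of the optimal exponents for all $W_p$. It perturbs a density by a rapid oscillation with phase
\begin{equation}\label{eq:phase}
  \frac{x_d}{x_1}-\frac{x_2^2+\dots+x_{d-1}^2}{2x_1^2},
\end{equation}
and rests on estimating the resulting oscillatory integrals uniformly over hyperplanes. That example even controls the $W_\infty$ distance between the projections, a strengthening of Theorem~\ref{thm:main} that we do not pursue.

The purpose of this note is to prove Theorem~\ref{thm:main} without any of these tools. We obtain
\[
  \varrho_d=\frac{1}{5d^3},\qquad C_d=6^{d-1}(20d^3)^{1+d/2}.
\]
We keep the guiding idea of \cite{NWS26}, which is to use many thin pieces, only a few of which are visible from any one direction. The simplification has three sources. First, the pieces are sheared boxes carrying product measures. Each projection then factors as a convolution, and the sum over the pieces factors into $d-1$ sums over integers. Second, the shape of the boxes allows an explicit disjoint packing. Third, $\mu$ and $\nu$ occupy alternate layers of each box, so they are probability measures from the outset and $W_1$ is bounded below by the distance between their supports.

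The only fact about optimal transport that we quote is the classical formula
\begin{equation}\label{eq:cdf}
  W_1(\alpha,\alpha')=\int_\R\big|(\alpha-\alpha')((-\infty,t])\big|\,dt
\end{equation}
for probability measures $\alpha,\alpha'$ on $\R$ with finite first moments \cite[Proposition 2.17]{San15}.

\subsection*{Organization}
Section~\ref{sec:sharp} opens by reducing Theorem~\ref{thm:main} to two estimates. The example is motivated in Section~\ref{sec:heur} and defined in Section~\ref{sec:steps}, and the estimates are completed in Section~\ref{sec:proof}.

\subsection*{Notation}
The norm $\|\cdot\|$ is Euclidean, $\cP(B_R)$ is the set of probability measures on $B_R=\{x\in\R^d:\|x\|\le R\}$, and $[n]=\{1,\dots,n\}$. For a finite signed measure $\eta$ on $\R$ we put $\tv{\eta}=|\eta|(\R)$, so that convolution satisfies $\tv{\eta*\eta'}\le\tv{\eta}\tv{\eta'}$.

\section{An explicit example attaining the exponent $\frac{2}{d+2}$}\label{sec:sharp}

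Fix $d\ge2$. For every integer $n\ge1$ we will exhibit $\mu_n,\nu_n\in\cP(B_{5d^2})$ with
\begin{equation}\label{eq:goal}
  W_1(\mu_n,\nu_n)\ge\frac{1}{dn^2}
  \qquad\text{and}\qquad
  \MSW_1(\mu_n,\nu_n)\le\frac{6^{d-1}}{n^{d+2}}.
\end{equation}

This implies Theorem~\ref{thm:main}. Indeed, given $0<\varrho\le\varrho_d=1/(5d^3)$, take $n=\lfloor\sqrt{\varrho_d/\varrho}\rfloor\ge1$, so that $\varrho/\varrho_d\le n^{-2}\le4\varrho/\varrho_d$. Let $\mu,\nu\in\cP(B_1)$ be the images of $\mu_n,\nu_n$ under $x\mapsto x/(5d^2)$. This map divides both distances by $5d^2$, and hence
\[
  W_1(\mu,\nu)\ge\frac{\varrho_d}{n^2}\ge\varrho,
  \qquad
  \MSW_1(\mu,\nu)\le6^{d-1}\Big(\frac{4\varrho}{\varrho_d}\Big)^{1+d/2}=C_d\,\varrho^{1+d/2}.
\]
Inserting these pairs in \eqref{eq:holder} and sending $\varrho$ to $0$ shows that $\beta(1+d/2)\le1$.

\subsection{Heuristics: fans of sheared plates}\label{sec:heur}
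This subsection only explains the choice of parameters; the proof does not depend on it.

Picture a tilted plate of thickness about $h$ lying over a box with sides $r_1,\dots,r_{d-1}$, and split it into a few parallel layers assigned alternately to $\mu$ and $\nu$. Transport between the layers costs about $h$ per unit mass. A projection blurs the layers together unless its fibers have nearly the same slope as the plate, to within about $h/r_j$ in the $j$th coordinate. So if the mass is shared among $N$ disjoint plates whose slopes differ at this resolution, we expect $W_1\approx h$ and $\MSW_1\approx h/N$.

If each plate has volume $V=hr_1\cdots r_{d-1}$, there are about $\prod_j(r_j/h)=V/h^d$ bounded slopes available, and there is room for about $1/V$ plates. The two counts agree when $V=h^{d/2}$, which gives $N=h^{-d/2}$ and the exponent $1+d/2$. For round plates, this is the count made in \cite{NWS26}.

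The count involves only the volume of a plate, so we may choose its shape to make packing easy. Take
\[
  h=n^{-2},\qquad r_1=1,\qquad r_2=\dots=r_{d-1}=n^{-1}.
\]
There are then $n^2$ slopes in the first coordinate. This is just the number of plates that fit above one base box, and we stack them there as a fan (Figure~\ref{fig:fan}). There are $n^{d-2}$ choices for the other slopes, and we give each choice its own base box. Plates of this shape are familiar from harmonic analysis on cones \cite{Wol00}. The arrangement can also be seen as a piecewise flat counterpart of the level sets of Zighem's phase \eqref{eq:phase}, which fan out in one direction and bend in the others.

\begin{figure}[t]
\centering
\begin{tikzpicture}[xscale=3,yscale=0.16]
\foreach \kk in {1,...,4}{
  \foreach \lay in {0,2}{\draw (4,{4*\kk+\lay}) -- (6,{6*\kk+\lay});}
  \foreach \lay in {1,3}{\draw[dashed] (4,{4*\kk+\lay}) -- (6,{6*\kk+\lay});}
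  \node[right] at (6,{6*\kk+1.5}) {\scriptsize $k_1=\kk$};
}
\end{tikzpicture}
\caption{The supports of $\mu_n$ (solid) and $\nu_n$ (dashed) for $d=n=2$, not to scale. The fan has four plates of four parallel layers each.}
\label{fig:fan}
\end{figure}

\subsection{Steps of the construction}\label{sec:steps}

\subsubsection*{The measures}
Let $\cK=[n^2]\times[n]^{d-2}$, a set of $n^d$ points of $\Z^{d-1}$. For $k\in\cK$, $y\in[2d,2d+2]^{d-1}$, and $s\in\{0,1,\dots,2d-1\}$, put
\begin{equation}\label{eq:T}
  T(k,y,s):=\Big(y_1,\ \frac{y_2+3k_2}{n},\ \dots,\ \frac{y_{d-1}+3k_{d-1}}{n},\ \frac{\ip{k}{y}+s}{n^2}\Big)\in\R^d.
\end{equation}
For $d=2$ only the first and last coordinates are present. Here $k$ selects a plate, $s$ a layer of that plate, and $y$ a point of that layer.

Let $K,Y_1,\dots,Y_{d-1},S$ be independent, where $K$ is uniform on $\cK$, each $Y_j$ is the sum of two independent uniform variables on $[d,d+1]$, and $S$ is the number of heads in $2d-1$ fair coin flips. With $Y=(Y_1,\dots,Y_{d-1})$, define
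\begin{align*}
  \mu_n&:=\operatorname{Law}\big(T(K,Y,S)\mid S\text{ is even}\big),\\
  \nu_n&:=\operatorname{Law}\big(T(K,Y,S)\mid S\text{ is odd}\big).
\end{align*}
The first $d-1$ coordinates in \eqref{eq:T} lie in $[0,2d+5]$, and the last lies in $[0,(d-1)(2d+2)+2d-1]$. Their sum is at most $4d^2+5d-8\le5d^2$, so $\mu_n,\nu_n\in\cP(B_{5d^2})$.

\subsubsection*{Separating the layers}
The first lemma says that the layer $s$ can be read off from an approximate position.

\begin{lem}\label{lem:sep}
If $\|T(k,y,s)-T(k',y',s')\|<\frac{1}{dn^2}$, then $s=s'$.
\end{lem}

\begin{proof}
The first coordinate gives $|y_1-y_1'|<\frac1{dn^2}$. For $2\le j\le d-1$, the $j$th coordinate gives $|y_j-y_j'+3(k_j-k_j')|<\frac1{dn}$. As $|y_j-y_j'|\le2$, this forces $k_j=k_j'$, and then $|y_j-y_j'|<\frac1{dn}$. Thus $k_j|y_j-y_j'|<\frac1d$ for every $j\in[d-1]$. The last coordinate gives
\[
  \big|\ip{k}{y-y'}+(k_1-k_1')y_1'+s-s'\big|<\tfrac1d,
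\]
and therefore $|(k_1-k_1')y_1'+s-s'|<1$. Since $y_1'\ge2d$ and $|s-s'|\le2d-1$, we must have $k_1=k_1'$, and then $s=s'$.
\end{proof}

\subsubsection*{Projecting one plate}
The second lemma uses two standard facts. The even and odd halves of a binomial law differ by an iterated finite difference, and a convolution of uniform laws can absorb one difference per factor, as in the calculus of box splines \cite{BHR93}. Set
\[
  w(t):=\frac{1}{\max\{1,t^2\}}.
\]

\begin{lem}\label{lem:proj}
Let $a\in\R^{d-1}$ and $b\ne0$. Let $\alpha$ and $\alpha'$ be the laws of $\ip{a}{Y}+bS$ conditioned on $S$ being even and odd, respectively. Then
\[
  W_1(\alpha,\alpha')\le|b|\prod_{j=1}^{d-1}w(a_j/b).
\]
\end{lem}

\begin{proof}
Let $D=\frac12(\delta_0-\delta_b)$. Each parity has probability $\frac12$, so by the binomial theorem the two conditional laws of $bS$ differ by
\[
  2\sum_{s=0}^{2d-1}\frac{(-1)^s}{2^{2d-1}}\binom{2d-1}{s}\delta_{bs}
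  =2D^{*(2d-1)}=(\delta_0-\delta_b)*D^{*(2d-2)}.
\]
The law of $a_jY_j$ is $\lambda_j*\lambda_j$, where $\lambda_j$ is uniform on an interval of length $|a_j|$ (a point mass if $a_j=0$). Giving one factor $D$ to each of these $2d-2$ uniform laws, we obtain
\[
  \alpha-\alpha'=(\delta_0-\delta_b)*\eta,
  \qquad
  \eta:=(D*\lambda_1)^{*2}*\dots*(D*\lambda_{d-1})^{*2}.
\]
Always $\tv{D*\lambda_j}\le1$. If $|a_j|>|b|$, the interval and its translate by $b$ have a symmetric difference of length $2|b|$, so $\tv{D*\lambda_j}=|b/a_j|$. It follows that $\tv{\eta}\le\prod_jw(a_j/b)$.

Finally, $(\alpha-\alpha')((-\infty,t])=\pm\eta(I_t)$, where $I_t$ is the half-open interval between $t-b$ and $t$. By \eqref{eq:cdf} and Fubini's theorem,
\[
  W_1(\alpha,\alpha')\le\int_\R|\eta|(I_t)\,dt=|b|\,\tv{\eta}.\qedhere
\]
\end{proof}

\subsection{Proof of the two estimates}\label{sec:proof}
By Lemma~\ref{lem:sep}, every coupling of $\mu_n$ and $\nu_n$ is concentrated on pairs at distance at least $\frac{1}{dn^2}$. This is the lower bound in \eqref{eq:goal}.

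For the upper bound, fix $\theta\in\mathbb S^{d-1}$ and write $b=\theta_d/n^2$, $c_1=\theta_1$, and $c_j=\theta_j/n$ for $2\le j\le d-1$. By \eqref{eq:T},
\[
  \ip{\theta}{T(k,Y,S)}=t_k+\sum_{j=1}^{d-1}(c_j+bk_j)Y_j+bS,
\]
where $t_k=3\sum_{j\ge2}c_jk_j$ is not random. If $b=0$, this does not involve $S$, and $\theta_\#\mu_n=\theta_\#\nu_n$. Suppose $b\ne0$. By \eqref{eq:cdf}, $W_1$ is convex under mixtures and unchanged by a common translation. Conditioning on $K=k$ and applying Lemma~\ref{lem:proj} with $a_j=c_j+bk_j$ therefore gives
\[
  W_1(\theta_\#\mu_n,\theta_\#\nu_n)
  \le\frac{|b|}{n^d}\sum_{k\in\cK}\prod_{j=1}^{d-1}w\Big(k_j+\frac{c_j}{b}\Big)
  \le\frac{1}{n^{d+2}}\prod_{j=1}^{d-1}\sum_{\ell\in\Z}w\Big(\ell+\frac{c_j}{b}\Big).
\]
For any $u\in\R$ and any integer $i\ge0$, at most two integers $\ell$ satisfy $i\le|\ell+u|<i+1$. Hence
\[
  \sum_{\ell\in\Z}w(\ell+u)\le2\Big(1+\sum_{i\ge1}\frac1{i^2}\Big)<6.
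\]
Thus $W_1(\theta_\#\mu_n,\theta_\#\nu_n)\le6^{d-1}n^{-(d+2)}$ for every $\theta$. Both estimates in \eqref{eq:goal} hold, and Theorem~\ref{thm:main} follows. \qed

\section*{AI Disclosure}
The argument and the text of this note were produced by Claude, an AI system.

\end{document}
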